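\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\Go}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ambiguity and Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hromkovi\v{c} and Schnitger found languages which have NFA's of size
$k\cdot\mathrm{poly}(r)$ and ambiguity $O(n^k)$, but need
$2^{\Omega((r/k^2)^{1/3})}$ states if the ambiguity is $o(n^k)$. We give a short
proof of this hierarchy theorem which treats all $k$ at once and uses no
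communication complexity. For the same languages it yields the lower bound
$2^{\Omega(r^{1/3}\log r)}$, independently of $k$.
\end{abstract}

\section{Introduction}

A nondeterministic finite automaton (NFA, without $\varepsilon$-moves) has
\emph{ambiguity} $a(n)$ if $a(n)$ is the largest number of accepting computations
on a string of length $n$. How many states does it cost to reduce the ambiguity?
The systematic study of this question began with Ravikumar and Ibarra \cite{RI}.
Leung \cite{L98} proved that the step from exponential to polynomial ambiguity can
be exponentially expensive, and a simpler proof of such a gap was given in
\cite{HKKSS}. The step from polynomial to finite ambiguity was settled by
Hromkovi\v{c} and Schnitger \cite{HS09,HS11}, who separated ambiguity $O(n^k)$ from
ambiguity $o(n^k)$ for every $k$. See \cite{SSS} for a survey.

We recall their languages. The letters of the alphabet $\Sigma_r$ are the
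$r$-element subsets of $\{1,\ldots,r^{32}\}$. Let $t$ be $r^{1/3}$, rounded to an
integer, and call the strings in $K=\Sigma_r^{2t}$ \emph{blocks}. Set
\begin{align*}
L&=\{x_1y_1\cdots x_ty_t\in K \mid x_i\cap y_i\neq\emptyset
   \text{ for all } i\},\\
\exists_k(L)&=\{z_1\cdots z_m \mid m\in\mathbb N,\ z_1,\ldots,z_m\in K,\
   z_i\in L \text{ for at least $k$ indices } i\}.
\end{align*}
The main theorem of \cite{HS09} states that $k\cdot\mathrm{poly}(r)$ states suffice
to recognize $\exists_k(L)$ with ambiguity $O(n^k)$, whereas
$2^{\Omega((r/k^2)^{1/3})}$ states are necessary for ambiguity $o(n^k)$.

The proof in \cite{HS09}, the only one known to us, extracts a partial ``detection
problem'' from the automaton and solves it by a nondeterministic protocol. It makes
this protocol deterministic and then applies a direct product theorem for
non-disjointness, which is imported from earlier work. A further construction is
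needed for $k>1$. We replace all of these steps by one test for membership in $L$
and one estimate for matrices of small rank. Apart from basic linear algebra we use
only the classical inequality of A.~A.~Markov, and even this can be avoided
(Remark~\ref{nomarkov}).

\begin{fact}[see {\cite[Chapter 3]{Ch}}]\label{markov}
If a real polynomial $h$ of degree at most $d$ satisfies $|h|\le H$ on an interval
of length $\ell$, then $|h'|\le 2d^2H/\ell$ on that interval.
\end{fact}

\begin{theorem}\label{main}
There is an absolute constant $r_0$ such that the following holds for all
$r,k\ge1$.
\begin{itemize}
\item[(a)] If $r\ge r_0$, then every NFA for $\exists_k(L)$ with ambiguity $o(n^k)$
has at least $r^{t/10}=2^{\Omega(r^{1/3}\log r)}$ states.
\item[(b)] Some NFA with $k\cdot\mathrm{poly}(r)$ states recognizes $\exists_k(L)$
with ambiguity $O(n^k)$.
\end{itemize}
\end{theorem}

This contains the theorem of \cite{HS09}, since for $r<r_0$ the trivial bound of
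two states is enough. As in \cite{HS09}, bounds on the ambiguity refer to a fixed
automaton and $n\to\infty$.

\section{A Proof Sketch}

Let $N$ be an NFA for $\exists_k(L)$ with state set $Q$ and ambiguity $o(n^k)$. In
Section~\ref{perm} we find a string $u$ and a set $P\subseteq Q$, and for each
block $z$ we let certain computations on $uzu$ define a directed graph $G_z$ on
$P$. We show that
\[
z\notin L\quad\Longleftrightarrow\quad G_z \text{ is a permutation of } P .
\]
Hence the squared deviations of the degrees of $G_z$ from one add up to zero
outside $L$, and to a number between $1$ and $2|Q|^3$ on $L$. As a function of any
pair $x_i,y_i$, this sum is a matrix of rank $O(|Q|^4)$.

In Section~\ref{rank} we show that a nonnegative matrix of small rank which
vanishes on disjoint pairs has an average far below its maximum. Each of the $t$
pairs of a block contributes such a factor. The ratio of maximum to average is
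therefore exponential in $t$, and in Section~\ref{hier} we conclude that $|Q|$ is
exponential as well.

Several ingredients have a history. Padding a block with extremal strings and
pumping it in $k+1$ cycles is the idea of \cite{HS09}, and the patterns which force
large ambiguity are those of Weber and Seidl \cite{WS}. Lemma~\ref{no} is a version
of the classical fact that elements of minimal rank in an unambiguous monoid of
relations give rise to permutation groups \cite[Chapter~9]{BPR}. Rank arguments for
ambiguity appear in \cite{Sch,L98,HKKSS}. Lemma~\ref{pair} is a one-sided form of
Razborov's lower bound for disjointness \cite{Ra}. We follow his plan of averaging
against commuting matrices and truncating the resulting polynomial, but use the
standard noise operator \cite[Chapter~8]{OD}, so that monomials take the place of
Hahn polynomials. Markov's inequality is applied as by Nisan and Szegedy \cite{NS}.
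Direct product theorems were derived from Razborov's method in \cite{KSW}.

\section{From Automata to Permutations}\label{perm}

Fix $r\ge 3$ and an NFA $N$ for $\exists_k(L)$ with state set $Q$ and ambiguity
$o(n^k)$. We may assume that every state occurs in an accepting computation. We
write $p\go{w}q$ if some computation on $w$ leads from $p$ to $q$, and we set
$B=K\setminus L$.

\begin{definition}
States $p,q$ are \textbf{equivalent}, $p\sim q$, if $p\go{v}q\go{v'}p$ for some
$v,v'\in B^*$. We write $p\Go{w}q$ if $p\go{w}q$ and $p\sim q$. For $v\in B^*$ we
set
\[
P(v)=\{p\in Q \mid s\Go{v}p\Go{v}s' \text{ for some } s,s'\in Q\}.
\]
\end{definition}

We need two observations.
\begin{itemize}
\item[(A)] \emph{If $p\sim q$, then every string $w$ has at most one computation
from $p$ to $q$.} Otherwise take $v$ with $q\go{v}p$. Then $(wv)^m$ has at least
$2^m$ computations from $p$ to $p$, and the ambiguity is exponential.
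\item[(B)] \emph{If $v,w\in B^*$ and $p\Go{vw}q$, then $p\Go{v}s\Go{w}q$ for some
state $s$.} Indeed, the state reached after $v$ on the way from $p$ to $q$ is
equivalent to both.
\end{itemize}

By (B) we have $P(w)\subseteq P(v)$ whenever $w\in B^*$ begins and ends with
$v\in B^*$. Choose $u\in B^*$ such that $P=P(u)$ has minimal size. Then
\begin{equation}\label{min}
P(w)=P \quad\text{for every $w\in B^*$ which begins and ends with $u$.}
\end{equation}
Every relation on a finite set has an idempotent power. Replacing $u$ by a suitable
power, which does not change $P$, we may therefore also assume that
\begin{equation}\label{idem}
p\go{u^j}q \quad\text{iff}\quad p\go{u}q
\qquad\text{for all } j\ge1 \text{ and } p,q\in Q.
\end{equation}

\begin{definition}
For a block $z$ let $G_z$ be the directed graph on $P$ which has the edge $(p,q)$
iff $p\Go{uzu}q$. (Loops are allowed.) We call $G_z$ a \textbf{permutation} if all
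indegrees and outdegrees equal one.
\end{definition}

\begin{lemma}\label{no}
If $z\in B$, then $G_z$ is a permutation.
\end{lemma}

\begin{proof}
Set $w=uzu$ and let $p\in P$. By \eqref{min} we have $p\in P(ww)$, so (B) gives
states $q,q'$ with $p\Go{w}q\Go{w}q'$. Then $q\in P(w)=P$. Thus every vertex has an
outgoing edge and, by symmetry, an incoming edge.

Suppose that some vertex $p$ has two outgoing edges. For every $j$, all walks of
length $j$ can be extended, and at least one of them ends in $p$. Hence the number
of walks of length $j$ increases strictly with $j$. But (A), applied to $w^j$,
shows that such a walk is determined by its endpoints, so there are at most $|P|^2$
of them. This contradiction shows that all outdegrees are one. Then there are
exactly $|P|$ edges, and all indegrees are one as well.
\end{proof}

\begin{lemma}\label{yes}
If $z\in L$, then $G_z$ is not a permutation.
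\end{lemma}

\begin{proof}
We first note that $s\go{u}s'$ implies $s\go{u}p\go{u}s'$ for some $p\in P$. By
\eqref{idem} there is a computation on $u^{|Q|+2}$ from $s$ to $s'$. Some state $p$
occurs at two of the $|Q|+1$ boundaries between copies of $u$. Now \eqref{idem}
gives $s\go{u}p\go{u}p\go{u}s'$, and the loop shows that $p\in P$.

Set $w=uzu$. The string $(uz)^ku$ is accepted. Applying the previous paragraph to
each of the $k+1$ copies of $u$ in an accepting computation, we obtain
\[
q_0\go{u}p_0\go{w}p_1\go{w}\cdots\go{w}p_k\go{u}q_f
\]
with $q_0$ initial, $q_f$ final and $p_0,\ldots,p_k\in P$. We have
$p_{i-1}\not\sim p_i$ for all $i$. Otherwise we could replace the $i$th copy of $w$
by a string from $B^*$, and $N$ would accept a string with only $k-1$ blocks in
$L$.

Suppose that $G_z$ is a permutation, of order $j$ say. Then each $p_i$ has a cycle
on $w^j$ which is in the equivalence class of $p_i$ after every copy of $w$. For
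nonnegative integers with $m_0+\cdots+m_k=m$, insert $m_i$ such cycles at $p_i$.
This gives an accepting computation on $uw^{jm+k}u$. Exactly $k$ copies of $w$ lead
from one class to a different one, and their positions determine $m_0,\ldots,m_k$.
Thus a string of length $\Theta(m)$ has at least $\binom{m+k}{k}\ge m^k/k!$
accepting computations, and the ambiguity is not $o(n^k)$.
\end{proof}

The parameter $k$ plays no further role in the lower bound. We now express the
permutation test by a function.

\begin{lemma}\label{test}
There are a function $f:K\to[0,1]$ and a vector space $W$ of real functions on
$\Sigma_r$, with $\dim W\le4|Q|^4$, such that
\begin{itemize}
\item[(a)] $f(z)=0$ for $z\in B$, and $f(z)\ge 1/(2|Q|^3)$ for $z\in L$;
\item[(b)] if all letters of $z$ but one are fixed, then $f$, as a function of the
remaining letter, belongs to $W$.
\end{itemize}
\end{lemma}

\begin{proof}
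Let $\mathrm{in}_z(p)$ and $\mathrm{out}_z(p)$ be the degrees of $p$ in $G_z$, and
set
\[
f(z)=\frac1{2|Q|^3}\sum_{p\in P}
\Big((\mathrm{in}_z(p)-1)^2+(\mathrm{out}_z(p)-1)^2\Big).
\]
The degrees are integers between $0$ and $|Q|$. Hence $0\le f\le 1$, and (a)
follows from Lemmas \ref{no} and~\ref{yes}.

Let $M_v[p,q]$ be the number of computations on $v$ from $p$ to $q$, so that
$M_{vw}=M_vM_w$. By (A), the entry $(p,q)$ of the adjacency matrix of $G_z$ equals
$(M_uM_zM_u)[p,q]$ if $p\sim q$, and it is zero otherwise. So if only one letter
$x$ of $z$ varies, all degrees are linear in the $|Q|^2$ entries of $M_x$. Let $W$
consist of all functions of $x$ which are polynomials of degree at most two in
these entries. Then (b) holds and $\dim W\le(|Q|^2+1)^2\le4|Q|^4$.
\end{proof}

\section{From Small Rank to Small Averages}\label{rank}

We use only some of the letters. Let $X=\{1,\ldots,r\}^r$ and identify $x\in X$
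with the letter $\{(i-1)r+x(i) \mid 1\le i\le r\}\in\Sigma_r$. Then $x,y\in X$ are
disjoint iff $x(i)\ne y(i)$ for all $i$. We write $\avg$ for the average of a
function over its domain. Throughout this section $r\ge3$, $R\ge1$ and
\[
d=\lceil\log_2(rR)\rceil,\qquad \delta=13d^2/r .
\]

\begin{lemma}\label{pair}
Let $F\in[0,1]^{X\times X}$ be a matrix of rank at most $R$ which vanishes on all
disjoint pairs. Then $\avg F\le\delta$.
\end{lemma}

\begin{proof}
Let $J$ be the $r\times r$ matrix with all entries $1/r$, and set
$T_\lambda=J+\lambda(I-J)$ and $\lambda_0=-1/(r-1)$. The symmetric matrix
$T_\lambda$ is stochastic for $\lambda_0\le\lambda\le1$, and its diagonal vanishes
for $\lambda=\lambda_0$. Consider the polynomial
\[
g(\lambda)=\frac1{|X|}\sum_{x,y\in X}F[x,y]\prod_{i=1}^rT_\lambda[x(i),y(i)]
=\frac{\tr(F\,T_\lambda^{\otimes r})}{|X|}.
\]
For $\lambda_0\le\lambda\le1$ this is the expectation of $F$ under a distribution
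on $X\times X$. The distribution is uniform for $\lambda=0$, and it is supported on
disjoint pairs for $\lambda=\lambda_0$. Hence
\[
0\le g\le1 \text{ on } [\lambda_0,1],\qquad g(0)=\avg F,\qquad g(\lambda_0)=0 .
\]

Next we bound the coefficients of $g$. Write
$T_\lambda^{\otimes r}=\sum_j\lambda^j\Pi_j$, where $\Pi_j$ is the sum of all
tensor products with $j$ factors $I-J$ and $r-j$ factors $J$. These products are
orthogonal projections onto mutually orthogonal subspaces, so $\Pi_j$ has spectral
norm at most one. The spectral norm of $F$ is at most $|X|$. Thus $F\Pi_j$ has at
most $R$ nonzero eigenvalues, counted with multiplicity, each of modulus at most
$|X|$. Every coefficient $\tr(F\Pi_j)/|X|$ of $g$ therefore has absolute value at
most $R$.

Let $h$ consist of the terms of $g$ of degree at most $d$. For $|\lambda|\le1/2$ we
have $|g(\lambda)-h(\lambda)|\le R2^{-d}\le1/r$. In particular $|h|\le2$ on
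$[\lambda_0,1/2]$, and Fact~\ref{markov} gives $|h'|\le8d^2$ on this interval. We
conclude that
\[
\avg F=h(0)\le h(\lambda_0)+8d^2|\lambda_0|
\le\frac1r+\frac{8d^2}{r-1}\le\delta. \qedhere
\]
\end{proof}

Since a vector space is closed under averaging, the bound multiplies over several
pairs.

\begin{lemma}\label{product}
Let $W$ be a vector space of real functions on $X$ with $\dim W\le R$. Assume that
$f:X^{2m}\to[0,1]$ belongs to $W$ as a function of any single letter, the others
being fixed, and that $f(x_1y_1\cdots x_my_m)=0$ whenever some pair $x_i,y_i$ is
disjoint. Then $\avg f\le\delta^m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $F[x,y]$ be the average
of $f(xyv)$ over all $v\in X^{2m-2}$. The induction hypothesis, applied to
$v\mapsto f(xyv)$, gives $0\le F[x,y]\le\delta^{m-1}$. The matrix $F$ vanishes on
disjoint pairs. Its columns are averages of members of $W$, so its rank is at most
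$R$. Lemma~\ref{pair}, applied to $F/\delta^{m-1}$, yields
$\avg f=\avg F\le\delta^m$.
\end{proof}

\section{The Hierarchy Theorem}\label{hier}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Restrict $f$ and $W$ from Lemma~\ref{test} to letters in $X$. Two independent
uniform letters from $X$ are disjoint with probability $(1-1/r)^r\le1/2$, so at
least a fraction $2^{-t}$ of $X^{2t}$ lies in $L$. Lemma~\ref{test}(a) and
Lemma~\ref{product}, with $R=4|Q|^4$, give
\[
\frac{2^{-t}}{2|Q|^3}\;\le\;\avg f\;\le\;\Big(\frac{13d^2}{r}\Big)^t,
\qquad\text{where } d=\lceil\log_2(4r|Q|^4)\rceil .
\]
Suppose that $|Q|<r^{t/10}$. Then $d=O(r^{1/3}\log r)$, and taking $t$th roots we
get
\[
\frac{r^{-3/10}}{4}\;\le\;\frac{13d^2}{r}\;=\;O(r^{-1/3}\log^2r).
\]
This is false as soon as $r$ exceeds an absolute constant.

(b) We use the natural automaton, as in \cite{HS09}. It keeps track of the position
within the current block and has a counter $c\in\{0,\ldots,k\}$, initially zero. It
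may skip any block, and while $c<k$ it may instead select the block. In a selected
block it guesses and stores an element of $x_i$ and continues only if this element
belongs to $y_i$, for $i=1,\ldots,t$ in turn. It then increments $c$. It accepts at
the end of a block if $c=k$. This NFA recognizes $\exists_k(L)$ and has
$O(ktr^{32})$ states. An accepting computation is determined by the $k$ selected
blocks and the $kt$ guesses, so the ambiguity is at most $r^{kt}n^k=O(n^k)$.
\end{proof}

\begin{remark}\label{nomarkov}
A crude substitute for Fact~\ref{markov} is enough. Rescale so that $|h|\le1$ on
$[-1,1]$, and write $h(\cos\theta)=\sum_{j=0}^dc_j\cos j\theta$. Integrating the
square gives $\sum_jc_j^2\le2$. Differentiating and using
$|\sin j\theta|\le j|\sin\theta|$ gives
$|h'|\le\sum_jj^2|c_j|\le\sqrt2\,d^{5/2}$ on $[-1,1]$. The proof then works with
$\delta=O(d^{5/2}/r)$ and yields $r^{t/20}$ in place of $r^{t/10}$.
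\end{remark}

\begin{remark}
For $k\le r^t$ the exponent in Theorem~\ref{main}(a) is optimal up to a constant
factor. Let the automaton guess elements $e_1,\ldots,e_t$ in its first move and
search deterministically for the first block with $e_i\in x_i\cap y_i$ for all $i$.
Afterwards it continues as in (b) with $c=1$. This takes $O(tr^{32t})$ additional
states and lowers the ambiguity to $O(n^{k-1})$.
\end{remark}

\end{document}
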